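\documentclass{elsarticle}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rp}{\rho_\perp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{frontmatter}
\title{Separating heavy tails from random correlation in elliptical copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a conditionally Gaussian model, joint extremes can be caused by a heavy-tailed common scale or by a random correlation. We determine exactly when the copula tells the two apart. If scale and correlation are independent, the copula identifies both of their distributions, without any regularity assumption, except for one explicit one-parameter family of copulas that have two representations each. Independence cannot be dropped, since every Student \textit{t}-copula also arises from a light-tailed scale. Furthermore, all correlation mixtures of \textit{t}-copulas with given degrees of freedom solve the same linear wave equation. This leads to rank-based estimators that need no model for the correlation dynamics. They recover the degrees of freedom at the parametric rate, and the coefficient of tail dependence at that rate up to a logarithmic factor.
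\end{abstract}
\end{frontmatter}

\section{Introduction}\label{Sec:intro}

Large losses on different financial assets tend to occur together, and conditionally Gaussian models offer two explanations. One is a heavy-tailed scale factor shared by the assets, as in the Student \textit{t}-copula \cite{DM05}. The other is a correlation that fluctuates over time \cite{E02, HM12, P06}. Manner and Segers \cite{MS11} showed how closely the second mechanism can imitate the first. Correlation mixtures of Gaussian copulas can be nearly asymptotically dependent, and in their case study the fitted degrees of freedom often became infinite once the correlation was allowed to move. They judged the two explanations to be almost indistinguishable in practice. Yet the choice matters: in their simulations, neglecting the correlation dynamics inflated the estimated coefficient of tail dependence by up to $0.3$.

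This paper asks whether the two mechanisms can be separated, and how accurately. Let $N$ and $N'$ be independent standard normal variables, independent of a random pair $(\sigma, \rho)$ in $(0,\infty) \times (-1,1)$, and put
\begin{equation}\label{E:model}
  (X, Y) = \sigma \, \bigl(N, \; \rho N + \rp N'\bigr), \qquad \rp = (1-\rho^2)^{1/2}.
\end{equation}
When $\sigma$ and $\rho$ are independent, with laws $G$ and $\mu$, we write $C_{G,\mu}$ for the copula of $(X,Y)$. It is a correlation mixture of elliptical copulas. The elliptical families obtained in this way are those that extend consistently to all dimensions \cite{K94}. They include the Gaussian, Student, Laplace and symmetric generalized hyperbolic families. Only the copula is observable, so the margins of $(X,Y)$, which would reveal $G$, are unavailable. As in \cite{MS11}, tail dependence is measured by $\lambda(u) = C(u,u)/u$ and its limit $\lambda$ as $u \downarrow 0$. There are two main findings.
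\begin{enumerate}
\item The copula $C_{G,\mu}$ determines $\mu$, and it determines $G$ up to scale, with exactly one curve of exceptions. Nothing is assumed about $G$ or $\mu$.
\item For Student and Gaussian copulas with $\nu \le \infty$ degrees of freedom and unspecified correlation dynamics, $1/\nu$ can be estimated from the ranks at rate $n^{-1/2}$, unless the copula is the independence copula. If $\nu < \infty$, then $\lambda$ and the curve $\lambda(u)$ can be estimated at rate $n^{-1/2} (\log n)^\nu$.
\end{enumerate}

Earlier identification results treat one of the two unknowns at a time. Derumigny and Fermanian \cite{DF22} identify a smooth generator from an elliptical copula with constant nonzero correlation. For zero correlation they use the behavior of the copula density at the edge of the unit square, which is also where our argument starts. Finite mixtures of elliptical distributions are identified in \cite{HMG06}, and this covers finite mixtures of Gaussian copulas or of \textit{t}-copulas with a common known $\nu$; see \cite{L26}. Score tests of the Gaussian copula \cite{AS20} rest on a parametric model for the correlation. We know of no earlier result in which both $G$ and $\mu$ are unrestricted.

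Section~\ref{Sec:ident} contains the identification theorem. Section~\ref{Sec:t} treats inference for \textit{t}-copulas, Section~\ref{Sec:CM} draws some consequences for modeling, and Section~\ref{Sec:concl} concludes. All proofs are in the Appendix.

\section{The identification of scale and correlation}\label{Sec:ident}

Multiplying $\sigma$ by a constant does not change the copula, so $G$ can be identified only up to such a rescaling. To describe the remaining ambiguity, define for $\kappa \ge 1$
\[
  T_\kappa(y) = \E\bigl[\sgn(y+N) \, |y+N|^\kappa\bigr], \qquad
  \mu_\kappa(dr) = \tfrac{\kappa}{2} \, |r|^{\kappa-1} \, dr, \quad -1 < r < 1.
\]
Thus $\mu_1$ is the uniform distribution. Let $\delta_a$ denote the point mass at $a$.

\begin{theorem}\label{T:ident}
\textup{(a)} For every $\kappa > 1$ there is a law $G_\kappa$ for $\sigma$ under which $\sigma N$ is distributed as $T_\kappa(N)$, and
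\begin{equation}\label{E:exception}
  C_{\delta_1, \, \mu_\kappa} = C_{G_\kappa, \, \mu_1}.
\end{equation}
\textup{(b)} There are no other coincidences. Let $G, \tilde G$ be any laws on $(0,\infty)$ and $\mu, \tilde\mu$ any laws on $(-1,1)$. If $C_{G,\mu} = C_{\tilde G, \tilde\mu}$, then after rescaling $G$ and $\tilde G$, the pairs $(G,\mu)$ and $(\tilde G, \tilde\mu)$ are either equal or are the two pairs in \eqref{E:exception} for some $\kappa > 1$.
\end{theorem}

For example, $T_3(y) = y^3 + 3y$. Mixing Gaussian copulas over the density $3r^2/2$ therefore gives the same copula as mixing uniformly over the elliptical family whose margins are distributed as $N^3 + 3N$.

The variables $T_\kappa(N)$ have moments of all orders. Hence no correlation mixture of \textit{t}-copulas with $\nu < \infty$ is exceptional. Neither is any mixture in which the Fisher transform of $\rho$ is normal, as in the SCAR model of \cite{HM12, MS11}.

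The idea of the proof is as follows. Two models with the same copula differ by an increasing transformation $T$ of the margins. Condition on $X$ being very large and consider the density of $Y$ on a bounded interval. Up to a fixed Gaussian factor, this density is asymptotically log-convex, however the conditioning is done. For a suitable conditioning it is typically a single hyperbolic cosine. Comparing the two descriptions restricts $T$ from one side, and exchanging the models restricts it from the other. The comparison leaves room for a nonlinear $T$ only if one scale is bounded and the other is not. In that case a second-order expansion produces \eqref{E:exception}.

Correlations tend to rise in volatile periods \cite{LS95}, so it is natural to let $\sigma$ and $\rho$ be dependent as well. Identification then survives among heavy-tailed scales, but not in general.

\begin{proposition}\label{P:dep}
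Let $(\sigma,\rho)$ in \eqref{E:model} have an arbitrary joint law.

\textup{(a)} Among the models satisfying
\begin{equation}\label{E:heavy}
  \E\bigl[(1+\sigma)^{-1} \exp(\eps \sigma^2 \rp^2)\bigr] = \infty \quad \text{for all } \eps > 0,
\end{equation}
the copula determines the joint law of $(\sigma,\rho)$ up to a rescaling of $\sigma$.

\textup{(b)} Every \textit{t}-copula with $\nu < \infty$ and constant correlation in $(-1,1)$ is also the copula of a model in which $\E[\exp(\eps\sigma^2)] < \infty$ for some $\eps > 0$.
\end{proposition}

\section{Correlation mixtures of \textit{t}-copulas}\label{Sec:t}

Put $\xi = 1/\nu \ge 0$, so that $\xi = 0$ is the Gaussian case. Let $F_\xi$ and $f_\xi$ be the distribution function and the density of the \textit{t}-distribution. Write $C^\xi_\rho$ for the \textit{t}-copula with correlation $\rho$, and $C^\xi_\mu = \int C^\xi_\rho \, \mu(d\rho)$.

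\subsection{Degrees of freedom}

With $x = F_\xi^{-1}(u)$, define $a_\xi(u) = (1 + \xi x^2)^{-1/\xi}$, read as $e^{-x^2}$ if $\xi = 0$. The nuisance parameter $\mu$ is removed by the following identity.

\begin{proposition}\label{P:wave}
For every $\xi \ge 0$ and every $\mu$, the copula $C = C^\xi_\mu$ satisfies
\begin{equation}\label{E:wave}
  a_\xi(u) \, \partial_u^2 C(u,v) = a_\xi(v) \, \partial_v^2 C(u,v)
\end{equation}
in the sense of distributions on $(0,1)^2$.
\end{proposition}

For $\xi = 0$, this restates the classical fact that correlation mixtures of normal laws have diagonal Hermite expansions \cite{SB67}.

We use the following sampling scheme. For each $n$, the pairs $(U_t,V_t)$, $t = 1, \ldots, n$, are adapted to a filtration $(\mathcal F_t)$. The correlation $\rho_t \in (-1,1)$ is $\mathcal F_{t-1}$-measurable, and the law of $(U_t,V_t)$ given $\mathcal F_{t-1}$ is $C^{\xi_n}_{\rho_t}$. The only assumption on the dynamics is that
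\begin{equation}\label{E:dyn}
  \bar\mu_n = \frac1n \sum_{t=1}^n \delta_{\rho_t} \to \mu \quad \text{weakly, in probability,}
\end{equation}
for a nonrandom law $\mu$ on $(-1,1)$. This allows any stationary ergodic correlation process, whether observation-driven or latent; in the latter case the whole path is included in $\mathcal F_0$. Long memory and deterministic breaks are allowed too. We observe only the ranks, and $C_n$ denotes the empirical distribution function of the ranks divided by $n$.

Fix $\xi_{\max} < \infty$ and a smooth function $\chi$ with compact support in $(0,1)^2$ and $\chi(1/2,1/2) > 0$. For $z \in [0,1]^2$, put $g_z(u,v) = \chi(u,v) \, e^{z_1 u + z_2 v}$ and
\[
  \Psi(\xi, C)(z) = \iint C \, \bigl\{ \partial_u^2 \bigl(a_\xi(u) g_z\bigr) - \partial_v^2 \bigl(a_\xi(v) g_z\bigr) \bigr\} \, du \, dv.
\]
Let $\hat\xi$ minimize the $L^2([0,1]^2)$-norm of $\Psi(\,\cdot\,, C_n)$ over $[0,\xi_{\max}]$.

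\begin{theorem}\label{T:clt}
Suppose that \eqref{E:dyn} holds, that $\xi_n \to \xi \in [0,\xi_{\max})$, and that $(\xi,\mu) \ne (0,\delta_0)$. Then
\[
  \hat\xi = \max\bigl(\xi_n + n^{-1/2} Z_n, \, 0\bigr) + o_{\Pr}(n^{-1/2}),
\]
where $Z_n$ is asymptotically normal with mean zero and variance $\varsigma^2 > 0$. The variance, given in \eqref{E:var} below, depends on the correlation process only through $\mu$, and its plug-in estimator $\hat\varsigma^2$ is consistent.
\end{theorem}

The excluded pair is the independence copula. No mixing condition is needed, because \eqref{E:wave} holds conditionally on $\rho_t$ and so turns the estimating function into a martingale.

\subsection{Penultimate and asymptotic tail dependence}

By Proposition~3 in \cite{MS11}, the difference $\lambda(u) - \lambda$ is of order $u^{2/\nu}$. For the threshold estimator $C_n(u,u)/u$, balancing this bias against a standard deviation of order $(nu)^{-1/2}$ leaves an error of order $n^{-2/(\nu+4)}$. The loss of a power of $n$ can be avoided.

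Let $\hat\mu$ minimize $\sup_{u \le 1/4} |C^{\hat\xi}_{\mu'}(u,u) - C_n(u,u)|$, to within $1/n$, over all laws $\mu'$ on $(-1,1)$. Put
\[
  \hat\lambda(u) = u^{-1} \, C^{\hat\xi}_{\hat\mu}(u,u), \qquad
  \lambda_n(u) = u^{-1} \, C^{\xi}_{\bar\mu_n}(u,u).
\]
The target $\lambda_n(u)$ is the average penultimate tail dependence over the sampling period. We center at this average because \eqref{E:dyn} comes with no rate.

\begin{theorem}\label{T:tail}
If \eqref{E:dyn} holds and $\xi_n = \xi = 1/\nu \in (0,\xi_{\max})$, then
\[
  \sup_{0 < u \le 1/4} \bigl|\hat\lambda(u) - \lambda_n(u)\bigr| = O_{\Pr}\bigl(n^{-1/2} (\log n)^\nu\bigr).
\]
In particular, the same bound holds for the limits as $u \downarrow 0$.
\end{theorem}

\section{Consequences for modeling}\label{Sec:CM}

Theorem~\ref{T:clt} gives a test of Gaussian against Student copulas in which the correlation dynamics are left unspecified under both hypotheses. For $\alpha < 1/2$, reject when $\sqrt n \, \hat\xi > \hat\varsigma \, \Phi^{-1}(1-\alpha)$. If $\mu \ne \delta_0$, the asymptotic level is $\alpha$, and the power against $\nu = \sqrt n / c$ tends to $\Phi\bigl(c/\varsigma - \Phi^{-1}(1-\alpha)\bigr)$. So although the two models may have very similar tails, the center of the copula separates them at the parametric rate.

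Theorem~\ref{T:ident} also justifies a fully nonparametric fit. Fix the scale of $G$ by requiring that $\Pr(|X| \le 1) = 1/2$.

\begin{proposition}\label{P:cont}
If $C_{G_n,\mu^{(n)}} \to C_{G,\mu}$ pointwise and the limit is not one of the copulas in \eqref{E:exception}, then $G_n \to G$ and $\mu^{(n)} \to \mu$ weakly.
\end{proposition}

For a stationary ergodic series with such a copula, $C_n$ converges to $C_{G,\mu}$ uniformly, almost surely. Any pair whose copula minimizes the uniform distance to $C_n$, to within $o(1)$, is therefore strongly consistent for $(G,\mu)$.

These statements are asymptotic, and the logarithmic factor in Theorem~\ref{T:tail} is substantial when $\nu$ is large. The error caused by prefiltering the margins through a volatility model is not covered.

\section{Conclusions}\label{Sec:concl}

A heavy-tailed common scale and an independent random correlation leave different traces in the copula, apart from the family \eqref{E:exception}. For \textit{t}-copulas the difference is expressed by a single linear equation, and tail dependence can be estimated almost at the parametric rate without a model for the correlation. By Proposition~\ref{P:dep}, however, reading a fitted \textit{t}-copula as evidence of a heavy-tailed scale requires an assumption on how scale and correlation interact.

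The classification concerns scale mixtures of normal laws. Other elliptical families have further coincidences: a constant radius combined with an arcsine-distributed correlation yields the independence copula. We do not classify those.

\begin{appendix}
\section{Proofs}

Throughout, $c$ and $K$ are positive constants that may change from line to line, and $\varphi$ is the standard normal density. Put $\theta = 1/(2\sigma^2\rp^2)$. The densities of $X$ and $(X,Y)$ are
\begin{equation}\label{E:dens}
  f(x) = \E[\sigma^{-1}\varphi(x/\sigma)], \qquad
  p(x,y) = \pi^{-1} \E\bigl[\theta \rp \, e^{-\theta(x^2+y^2-2\rho xy)}\bigr].
\end{equation}
They are positive and real analytic for $x \ne 0$ and for $|x| \ne |y|$ respectively, since $x^2+y^2-2\rho xy \ge (|x|-|y|)^2$.

\begin{proof}[Proof of Theorem~\ref{T:ident}\textup{(a)}]
The function $t^{\kappa/2} T_\kappa(y/\sqrt t)$ solves the heat equation, so
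\begin{equation}\label{E:ode}
  T_\kappa'' + y T_\kappa' = \kappa T_\kappa.
\end{equation}
Put $B_a(w) = {}_1F_1(-a; 3/2; -w)$. As $T_\kappa$ is odd, \eqref{E:ode} gives $T_\kappa(y) = c \, y B_a(y^2/2)$ with $a = (\kappa-1)/2 > 0$. We use the identities \cite[Section~13.3]{DLMF}
\begin{gather*}
  B_a'(w) = \tfrac{2a}{3} \, {}_1F_1(1-a; 5/2; -w), \qquad w B_a' = a (B_a - B_{a-1}), \\
  (a + \tfrac32) B_{a+1} = (2a + \tfrac32 + w) B_a - a B_{a-1}.
\end{gather*}
By Euler's integral, ${}_1F_1(\alpha; b; -w)$ is completely monotone (c.m.) if $0 \le \alpha < b$. Recall that products of c.m.\ functions are c.m., and that a positive function with a c.m.\ derivative has a c.m.\ reciprocal.

It follows that $1/B_a$ and $Q_a = B_{a-1}/B_a$ are c.m.\ for $0 < a \le 1$. If $Q_a$ is c.m., then
\[
  (a + \tfrac32)/Q_{a+1} = 2a + \tfrac32 + w - a Q_a
\]
is positive at zero and has a c.m.\ derivative. By induction, $Q_a$ and $1/B_a$ are c.m.\ for all $a > 0$. The derivative of $y B_a(y^2/2)$ is $R(y^2/2)$, where
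\[
  R = B_a + 2wB_a' = B_a \, (1 + 2a - 2aQ_a).
\]
Hence $1/R$ is c.m.\ too.

Let $w(s)$ be the inverse of $s = w B_a(w)^2$, so that $w' = 1/(B_a R)$. If $g$ is c.m., then $-(g \circ w)' = g_1 \circ w$, where $g_1 = -g'/(B_a R)$ is again c.m. Thus $g \circ w$ is c.m. The density of $N B_a(N^2/2)$ at $t$ is $g(w(t^2/2))$ with $g(w) = (2\pi)^{-1/2} e^{-w}/R(w)$. By Bernstein's theorem it is a mixture of centered normal densities. So $G_\kappa$ exists.

The standard bivariate normal density $\varphi_r$ satisfies $-r \, \partial_r \varphi_r = \partial_y^2 \varphi_r + \partial_y (y \varphi_r)$. Integrate against $\mu_\kappa$. For $|y| < |x|$ the boundary terms at $r = \pm1$ vanish, so $p_\kappa = \int \varphi_r \, \mu_\kappa(dr)$ satisfies $\kappa p_\kappa = \partial_y^2 p_\kappa + \partial_y(y p_\kappa)$. By \eqref{E:ode}, so does $T_\kappa'$. Both are even in $y$, whence for all $\kappa \ge 1$,
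\begin{equation}\label{E:rankone}
  p_\kappa(x,y) = A_\kappa(|x|) \, T_\kappa'(y), \qquad |y| < |x|,
\end{equation}
for a positive function $A_\kappa$. (This is the product form of the Ornstein--Uhlenbeck resolvent. The case $\kappa = 1$ is due to Zhang et al.\ \cite{ZBGZ14}.)

By \eqref{E:rankone} and exchangeability, under $(\delta_1,\mu_\kappa)$ the density of $(T_\kappa(X), T_\kappa(Y))$ is a function of the maximum norm. Since $T_1' = 1$, the same is true of the density of $(X,Y)$ under $(G_\kappa,\mu_1)$. The two laws have the same margins, and this forces them to be equal. Indeed, under such a law the absolute value of a coordinate is the maximum norm times an independent factor $W$, which is $1$ or uniform on $(0,1)$ with probability $1/2$ each. As $\E[W^{it}] = (2+it)/(2+2it)$ never vanishes, the margin determines the law of the maximum norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ident}\textup{(b)}]
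Objects belonging to the second model carry a tilde. Let $T$ be the increasing map taking the law of $X$ to that of $\tilde X$, and let $S = T^{-1}$. Both are odd homeomorphisms of $\mathbb R$ with a smooth positive derivative off zero. Equality of the copulas gives
\begin{equation}\label{E:change}
  p(x,y) = \tilde p\bigl(T(x), T(y)\bigr) \, T'(x) \, T'(y), \qquad xy \ne 0, \; |x| \ne |y|.
\end{equation}
So for every $x > 0$, the law of $T(Y)$ given $X = x$ is that of $\tilde Y$ given $\tilde X = T(x)$. If $T$ is linear, the two models agree after rescaling, because
\begin{equation}\label{E:laplace}
  \E\bigl[e^{ia(X+Y) + ib(X-Y)}\bigr] = \E\bigl[e^{-a^2\sigma^2(1+\rho) - b^2\sigma^2(1-\rho)}\bigr]
\end{equation}
determines the law of $(\sigma,\rho)$.

Let $\sigma_* \le \infty$ be the upper endpoint of $G$, let $m(\delta) = \Pr(|\rho| \le \delta)$, and let $e_j(x) = \E[\sigma^j \mid X = x]$. Then $-x^{-2} \log \Pr(X > x) \to 1/(2\sigma_*^2)$, the function $e_{-2}$ decreases to $\sigma_*^{-2}$, and
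\begin{equation}\label{E:ej}
  f'(x) = -x \, e_{-2}(x) f(x), \qquad e_{j+2}(x) f(x) = \int_x^\infty t \, e_j(t) f(t) \, dt.
\end{equation}
For the second model, a change of variables turns the last identity into
\begin{equation}\label{E:ejt}
  \tilde e_{j+2}(T(x)) = \frac{T'(x)}{f(x)} \int_x^\infty T(t) \, \tilde e_j(T(t)) \, f(t) \, dt.
\end{equation}
Given $X = x$ we have $Y = \rho x + \rp \sigma N'$, where $\rho$, $\sigma$ and $N'$ remain independent and $\rho$ still has law $\mu$.

A \emph{profile sequence} is a sequence of functions $k_n(y) = \int p(x,y) \, w_n(dx)$, $y \ne 0$, where $w_n$ is a positive measure on $\{|x| \ge b_n\}$ and $b_n \to \infty$. We call the model
\begin{itemize}
\item \emph{steep} if, for some profile sequence and some $L_n \to \infty$, we have $L_n^{-1} \log k_n(y) \to y$ for all $y > 0$;
\item \emph{hyperbolic} with parameter $L \ge 0$ if $\sigma_* = \infty$, some profile sequence converges to $\cosh(Ly)$, and, in case $L > 0$, the variable $X$ has an exponential moment and $\mu \ne \delta_0$;
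\item \emph{doubling} if $\sigma_* < \infty$ and $m(2\delta) \le K m(\delta)$ for all $\delta > 0$.
\end{itemize}
By Lemma~\ref{L:types} below, every model is of at least one type. Lemma~\ref{L:transfer} converts profiles into information on $S$, and Lemma~\ref{L:tangent} describes the profiles of doubling models. We distinguish three cases.

\medskip\noindent\emph{Case 1: both scales are bounded.}
Rescale so that $\sigma_* = \tilde\sigma_* = 1$. Then $T(x)/x \to 1$. Given $X = x \to \infty$, the ratio $T(Y)/T(x)$ converges in law both to $\mu$ and to $\tilde\mu$. So $\mu = \tilde\mu$, and either both models are doubling or neither is.

If neither is, both are steep. By Lemma~\ref{L:transfer}(a), both $S$ and $T$ are convex on $[0,\infty)$, so they are linear. If both are doubling, take $x_n$, $c_n$ and a tangent measure $\tau$ as in Lemma~\ref{L:tangent}. The sequences $T(x_n)$ and $c_n$ give the same $\tau$. By that lemma and \eqref{E:change}, the positive function $k = \tau * \varphi$ satisfies $k(y) = k(T(y)) \, T'(y)$. Integration from zero gives $T(y) = y$.

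\medskip\noindent\emph{Case 2: both scales are unbounded.}
We claim that $S$ has the following property:
\begin{itemize}
\item[(P)] $S(t)/t \to \alpha \in (0,\infty]$ as $t \to \infty$. If $\alpha < \infty$, then $S(t) - \alpha t \to \beta \in [-\infty,\infty)$. If moreover $\beta \ge 0$, then $S(t) \ge \alpha t$ for all $t \ge 0$.
\end{itemize}
If the first model is steep, or hyperbolic with $L = 0$, then $S$ is convex on $[0,\infty)$ by Lemma~\ref{L:transfer}, and (P) holds with $\beta \le 0$. Otherwise it is hyperbolic with $L > 0$, and Lemma~\ref{L:transfer}(b) gives a symmetric measure $\Omega$ with
\begin{equation}\label{E:hyp}
  \sinh\bigl(L S(t)\bigr) = L \int \frac{\sinh(\omega t)}{\omega} \, \Omega(d\omega).
\end{equation}
In this situation $\int_x^\infty t f(t) \, dt$ decays exponentially, and its logarithmic derivative is $-x/e_2(x)$. Hence
\begin{equation}\label{E:seq}
  e_2(x_n) = O(x_n) \quad \text{for some sequence } x_n \to \infty.
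\end{equation}
Along this sequence, $Y/x_n$ given $X = x_n$ converges in law to $\mu$.

Suppose $\Omega$ is concentrated at zero, so that $T(y) = c \sinh(Ly)$. Differentiating $\log f = \log \tilde f(T) + \log T'$ and using \eqref{E:ej} gives $\tilde e_{-2}(T(x)) = O(x/T(x)^2)$. Given $(\tilde X, \tilde\sigma, \tilde\rho)$, the density of $\tilde Y$ is at most $1/(\tilde\sigma \tilde\rho_\perp)$. So for every $\eps > 0$,
\[
  \Pr\bigl(|\tilde Y| \le T(x)/x \mid \tilde X = T(x)\bigr) \le \Pr(\tilde\rho_\perp < \eps) + O(\eps^{-1} x^{-1/2}).
\]
For $r < 1$ we have $T(rx) \le T(x)/x$ eventually, and therefore $\Pr(|Y| \le rx \mid X = x) \to 0$. This contradicts the convergence along $x_n$.

The upper endpoint $\omega_*$ of $\Omega$ is thus positive, and \eqref{E:hyp} gives $\alpha = \omega_*/L$. If $\omega_* < \infty$, the ratio $\sinh(LS(t))/\sinh(\omega_* t)$ is at least $\gamma = 2L \, \Omega\{\omega_*\}/\omega_*$ and converges to $\gamma$. This proves (P) with $\beta = L^{-1} \log\gamma$. If $\gamma > 0$, differentiating \eqref{E:hyp} also gives $S'(t) \to \alpha$.

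By symmetry $T$ has property (P) too. The two slopes are reciprocal, hence finite, and we rescale so that both are $1$. The two intercepts are then opposite, hence finite. If they vanish, then $S(t) \ge t$ and $T(t) \ge t$ for $t \ge 0$, so $T$ is the identity.

Otherwise we may assume that $S(t) - t \to \beta > 0$. Then the first model is hyperbolic with $L > 0$, and $T' \to 1$. By \eqref{E:ejt}, $\tilde e_2(T(x)) \sim e_2(x)$. Also $T(y)^2 = y^2 - 2\beta|y| + o(|y|)$ as $|y| \to \infty$. Put $m_2 = \E[\rho^2]$ and $\tilde m_2 = \E[\tilde\rho^2]$. Computing $\E[T(Y)^2 \mid X = x]$ in both models along the sequence \eqref{E:seq}, we find
\[
  m_2 x^2 + (1-m_2) e_2(x) - 2\beta x \E|\rho|
  = \tilde m_2 (x^2 - 2\beta x) + (1 - \tilde m_2) e_2(x) + o(x).
\]
So $m_2 = \tilde m_2$, and then $\E|\rho| = \E[\rho^2]$. This forces $\mu = \delta_0$, which is excluded when $L > 0$.

\medskip\noindent\emph{Case 3: exactly one scale is bounded.}
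Say $\sigma_* = 1$ and $\tilde\sigma_* = \infty$. Then $S(t) = o(t)$. So $S$ is not convex, the first model is not steep, and it must be doubling.

We first determine $T$. Let $\tau$ be any tangent measure and put $k = \tau * \varphi$. By Lemmas~\ref{L:transfer}(b) and~\ref{L:tangent},
\[
  \int_{-S(t)}^{S(t)} k(y) \, dy = 2 \int \frac{\sinh(\omega t)}{\omega} \, \Omega(d\omega).
\]
The left-hand side grows at most polynomially. So $\Omega$ is concentrated at zero, which means that $\tau * \varphi = c \, T'$. Convolution with $\varphi$ is injective on measures of polynomial growth. Hence all tangent measures are symmetric and proportional to each other. Every dilation of a tangent measure is a tangent measure, so the monotone function $t \mapsto \tau[-t,t]/\tau[-1,1]$ is multiplicative. It thus equals $t^\kappa$ for some $\kappa \ge 0$. Since $T'$ is unbounded, $\kappa > 1$. Therefore $\tau(d\omega) = c \, |\omega|^{\kappa-1} d\omega$, and after rescaling $\tilde\sigma$ we have $T = T_\kappa$.

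Next we determine $\mu$. Let $h$ be smooth on $\mathbb R$, with $h'$ compactly supported in $(0,1)$. Define the function $H$, of the same kind, by $H(r^\kappa) = h(r)$ for $r > 0$. By \eqref{E:ej} and l'H\^opital's rule, $\int_x^\infty t^b f(t) \, dt \sim x^{b-1} f(x)$ for every $b$. So \eqref{E:ejt} gives $\tilde e_2(T(x)) \sim \kappa \, T(x)^2/x^2$ and $\tilde e_4(T(x)) = O(T(x)^4/x^4)$. By Taylor's formula,
\[
  \E\bigl[H(\tilde Y/T(x)) \mid \tilde X = T(x)\bigr]
  = \int H \, d\tilde\mu + \frac{\kappa}{2x^2} \int (1-r^2) H''(r) \, \tilde\mu(dr) + o(x^{-2}).
\]
On the other hand, $T(y) = y^\kappa \{1 + \kappa(\kappa-1)/(2y^2) + O(y^{-4})\}$ as $y \to \infty$. Uniformly in $r \in \mathbb R$, this gives
\[
  H\bigl(T(rx)/T(x)\bigr) = h(r) + \frac{\kappa-1}{2x^2} \, \frac{1-r^2}{r} \, h'(r) + O(x^{-4}).
\]
As $e_2 \to 1$ and $e_4 \le 1$, the same expectation, computed in the first model, is
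\[
  \int h \, d\mu + \frac{1}{2x^2} \int (1-r^2) \Bigl( h''(r) + \frac{\kappa-1}{r} h'(r) \Bigr) \mu(dr) + o(x^{-2}).
\]
The leading terms show that on $(0,1)$, the measure $\tilde\mu$ is the image of $\mu$ under $r \mapsto r^\kappa$. The next terms then give
\begin{equation}\label{E:second}
  \int (1-r^2) \Bigl( h'' + \frac{\kappa-1}{r} h' \Bigr) d\mu
  = \int \frac{r^{2-2\kappa} - r^2}{\kappa} \Bigl( h'' - \frac{\kappa-1}{r} h' \Bigr) d\mu.
\end{equation}
Since $h'$ is an arbitrary test function, \eqref{E:second} is a first-order equation $(A\mu)' = B\mu$ on $(0,1)$ with smooth coefficients. Here
\[
  A(r) = r^2 \bigl\{ (r^{-2} - 1) - (r^{-2\kappa} - 1)/\kappa \bigr\} < 0,
\]
so the distributional solutions form a space of dimension one. The measure $r^{\kappa-1} dr$ is a solution: integration by parts turns both sides of \eqref{E:second} into $2 \int r^\kappa h'(r) \, dr$. The same argument applies on $(-1,0)$. Thus $\mu$ has density $c_\pm |r|^{\kappa-1}$ on the two half-intervals. Since $\tau$ is symmetric and has no atom, $\mu\{0\} = 0$ and $c_+ = c_-$. We conclude that $\mu = \mu_\kappa$ and $\tilde\mu = \mu_1$.

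Finally we determine $G$. For $0 < y < x$, formula \eqref{E:rankone} gives
\[
  p(x,y) = \E\bigl[\sigma^{-2} A_\kappa(x/\sigma) \, T_\kappa'(y/\sigma)\bigr].
\]
Since $\tilde\mu = \mu_1$, the function $\tilde p(t,\cdot)$ is constant on $(-t,t)$. So \eqref{E:change} gives
\[
  p(x,y) = p(x,0) \, T_\kappa'(y)/T_\kappa'(0) = \E\bigl[\sigma^{-2} A_\kappa(x/\sigma) \, T_\kappa'(y)\bigr].
\]
The function $T_\kappa'(y) = \kappa \E|y+N|^{\kappa-1}$ is strictly increasing for $y > 0$, and $\sigma \le 1$. Hence $\sigma = 1$ almost surely. Then $\tilde X$ is distributed as $T_\kappa(N)$, so $\tilde G = G_\kappa$.
\end{proof}

\begin{lemma}\label{L:transfer}
Consider two models \eqref{E:model} with the same copula, allowing dependence between scale and correlation. Let $(k_n)$ be a profile sequence of the first.

\textup{(a)} If $L_n \to \infty$ and $L_n^{-1} \log k_n(y) \to y$ for all $y > 0$, then $S$ is convex on $[0,\infty)$.

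\textup{(b)} Suppose that $\tilde\theta$ has lower endpoint zero and that $k_n(y) \to k(y) \in (0,\infty)$ for all $y \ne 0$. Then $k(S(t)) \, S'(t) = \int e^{\omega t} \, \Omega(d\omega)$ for $t \ne 0$, for some finite measure $\Omega$. If $k$ is even, $\Omega$ is symmetric.
\end{lemma}

\begin{proof}
Let $\theta_0$ be the lower endpoint of $\tilde\theta$. For fixed $t$ and $|x| \to \infty$,
\[
  \tilde p(x,t) \sim e^{-\theta_0 t^2} \, \pi^{-1} \E\bigl[\tilde\theta \tilde\rho_\perp e^{-\tilde\theta x^2} e^{2\tilde\theta\tilde\rho x t}\bigr].
\]
Indeed, both sides are at least $c \exp\{-(\theta_0+\eps)(|x|+|t|)^2\}$, while the event $\tilde\theta > \theta_0 + 2\eps$ contributes at most $K \exp\{-(\theta_0+2\eps)(x^2 - 2|xt|)\}$ to either. Integrating \eqref{E:change} against $w_n$, we obtain positive measures $\Omega_n$ such that
\[
  k_n(S(t)) \, S'(t) \sim e^{-\theta_0 t^2} \int e^{\omega t} \, \Omega_n(d\omega), \qquad t \ne 0.
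\]
In (a), $S$ is therefore the pointwise limit on $(0,\infty)$ of the convex functions $L_n^{-1} \log \int e^{\omega t} \, \Omega_n(d\omega)$. In (b), the Laplace transforms converge for every $t \ne 0$. So a subsequence of $\Omega_n$ converges weakly, together with its Laplace transforms. Symmetry follows because $S'$ is even.
\end{proof}

\begin{lemma}\label{L:types}
If $\sigma$ and $\rho$ are independent, the model is steep, hyperbolic or doubling.
\end{lemma}

\begin{proof}
Put $\Lambda(x) = -\log p(x,0)$ and $h_* = \liminf_{x \to \infty} \Lambda'(x)$. By \eqref{E:dens}, $\Lambda'(x)/x$ is positive and nonincreasing. Let $g(x) = \E[(2\pi\sigma^2)^{-1} e^{-x^2/(2\sigma^2)}]$, the density of $\sigma (N,N')$ at distance $x$ from the origin. Let $\rho_0$ be the lower endpoint of $|\rho|$. As $p(x,0) = \E[\rp^{-1} g(x/\rp)]$ and $g$ decreases,
\begin{equation}\label{E:g}
  g(x) \le p(b_1 x, 0)/m(r_1), \qquad \rho_0 < r_1 < 1, \quad b_1 = (1-r_1^2)^{1/2}.
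\end{equation}
So $X$ has an exponential moment if $h_* > 0$, and has all of them if $h_* = \infty$.

\medskip\noindent\emph{Step 1: $h_* < \infty$.}
Choose $x_n' \to \infty$ with $\Lambda'(x_n') \to h_*$ and put $x_n = x_n' + \sqrt{x_n'}$. By monotonicity of $\Lambda'(x)/x$, we have $\Lambda'(x_n + t) \to h_*$ locally uniformly in $t$. Let $\Pr_n$ be the law of $(\sigma,\rho)$ reweighted by $\theta\rp e^{-\theta x_n^2}$. For every real $t$,
\[
  \E_n\bigl[e^{2\theta x_n t}\bigr] = p\bigl((x_n^2 - 2x_n t)^{1/2}, 0\bigr) / p(x_n, 0) \to e^{h_* t}.
\]
So $2\theta x_n \to h_*$ in $\Pr_n$-probability, with bounded exponential moments. In particular $\theta$ has lower endpoint zero and $\sigma_* = \infty$. Consider the profile sequence
\[
  k_n(y) = \frac{p(x_n,y) + p(-x_n,y)}{2 p(x_n,0)} = \E_n\bigl[e^{-\theta y^2} \cosh(2\theta x_n \rho y)\bigr].
\]
If $h_* = 0$, it tends to $1$. Up to this point, Step~1 has not used independence.

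If $h_* > 0$, let $\rho_0 < r_1 < r_2 < 1$ and $b_2 = (1-r_2^2)^{1/2}$. By \eqref{E:g}, for large $n$,
\[
  \Pr_n(|\rho| > r_2) \le K \sup_{0 < b \le b_2} b^{-1} \exp\{-h_* x_n (b_1/b - 1)/2\} \to 0.
\]
So $k_n(y) \to \cosh(h_* \rho_0 y)$, and the model is hyperbolic.

\medskip\noindent\emph{Step 2: $h_* = \infty$.}
For $y \ne 0$, the function $M_y(z) = \E[\sigma^{-1} \varphi(y/\sigma) e^{z\sigma^2/2}]$ is finite, and
\[
  \int \cosh(sx) \, p(x,y) \, dx = \E\bigl[\cosh(s\rho y) \, M_y(s^2\rp^2)\bigr] \ge c \, e^{cs^2}.
\]
As $s \to \infty$, the range $|x| < \sqrt s$ is negligible on the left, and so is the event $s\rp \le K$ on the right. Write $M = M_1$. As $z \to \infty$, the ratio $M_y(z)/M(z)$ tends to $q(y) = \exp\{(1-y^2)/(2\sigma_*^2)\}$. After normalization we thus have profiles
\[
  k_s(y) \sim q(y) \int \cosh(sry) \, \pi_s(dr), \qquad s \to \infty,
\]
where $\pi_s$ is the law of $|\rho|$ reweighted by $M(s^2\rp^2)$.

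The function $\ell = (\log M)'$ is positive and increases to $\sigma_*^2/2$. For $s < s'$, write $d\pi_{s'}/d\pi_s = e^{-D}$. Then
\[
  \frac{dD}{d(r^2)} = s'^2 \, \ell\bigl(s'^2(1-r^2)\bigr) - s^2 \, \ell\bigl(s^2(1-r^2)\bigr) \ge (s'^2 - s^2) \, \ell\bigl(s^2(1-r^2)\bigr).
\]
For $0 \le r_1 < r_2 < 1$ we have $\pi_s[0,r_1] \le e^{D(r_1)}$ and $\pi_{s'}[r_2,1) \le e^{-D(r_2)}$. Integrating over the first half of $[r_1^2, r_2^2]$ gives
\begin{equation}\label{E:cross}
  \pi_s[0,r_1] \; \pi_{s'}[r_2,1) \le \exp\bigl\{ -\tfrac12 \, \ell\bigl(s^2(1-r_1^2)/2\bigr) \, (s'^2 - s^2) \, (r_2 - r_1)^2 \bigr\}.
\end{equation}
Let $r(s)$ be a median of $\pi_s$ and put $L = \limsup_{s \to \infty} s \, r(s)$.

Suppose $L = \infty$. Choose $s_n \le n$ with $L_n = s_n r(s_n) \sim \sup_{s \le n} s \, r(s)$. For $y > 0$, the integral $\int \cosh(s_n r y) \, \pi_{s_n}(dr)$ is at least $e^{L_n y}/4$. Fix $\eta > 0$ and apply \eqref{E:cross} with $s' = s_n$, $s = s_n/(1+\eta)$ and $r_1 = r(s)$. For large $n$ and all $t > 0$,
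\[
  \pi_{s_n}\{r : s_n r \ge (1+2\eta) L_n + t\} \le 2 e^{-ct^2},
\]
with $c$ depending on $\eta$ but not on $n$. So the integral is at most $K e^{(1+2\eta) L_n y}$, and the model is steep.

Suppose $L < \infty$ and $\sigma_* = \infty$. Then $r(s) \to 0$, $\ell \to \infty$ and $q = 1$. Choose $s_n \to \infty$ with $s_n r(s_n) \to L$. Put $s_n' = s_n/(1+\eta_n)$ and $s_n'' = s_n'/(1+\eta_n)$, where $\eta_n \downarrow 0$. Apply \eqref{E:cross} to $(s_n'', s_n')$ with $r_1 = r(s_n'')$, and to $(s_n', s_n)$ with $r_2 = r(s_n)$. If $\eta_n$ decreases slowly enough, there are $K_n \to \infty$ and $\eps_n \to 0$ such that
\[
  \pi_{s_n'}\{r : |s_n' r - L| \ge \eps_n + t\} \le 4 e^{-K_n t^2}, \qquad t > 0.
\]
So $k_{s_n'}(y) \to \cosh(Ly)$. Since $L > 0$ excludes $\mu = \delta_0$, the model is hyperbolic.

Suppose $L < \infty$ and $\sigma_* < \infty$. Put $b = L + 1$. For large $s$ we have $\pi_s[0,b/s] \ge 1/2$, and hence
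\[
  M(s^2) \, m(b/s) \ge \tfrac12 \, M(s^2 - 4b^2) \, m(2b/s) > 0.
\]
As $\ell$ is bounded, so is $M(s^2)/M(s^2 - 4b^2)$. The model is doubling.
\end{proof}

\begin{lemma}\label{L:tangent}
Consider a doubling model with $\sigma_* = 1$. Let $x_n \to \infty$, and let $c_n m(1/x_n)$ be bounded away from $0$ and $\infty$. Along a subsequence, the images $\tau_n$ of $c_n \mu$ under $r \mapsto x_n r$ converge vaguely. Any such limit $\tau$, called a \emph{tangent measure}, is nonzero and of polynomial growth. Along the subsequence,
\[
  c_n \, p(x_n, y)/f(x_n) \to (\tau * \varphi)(y), \qquad y \in \mathbb R.
\]
\end{lemma}

\begin{proof}
By doubling, $c \le \tau_n[-t,t] \le K t^K$ for $t \ge 1$, which gives the assertions on $\tau$. Put $q_x(z) = \E[\sigma^{-1} \varphi(z/\sigma) \mid X = x]$. Since $\sigma \le 1$ and $e_{-2} \to 1$, we have $q_x \le K\varphi$ for large $x$, and $q_x \to \varphi$ locally uniformly. With $r = \omega/x_n$,
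\[
  c_n \, \frac{p(x_n,y)}{f(x_n)} = \int r_\perp^{-1} \, q_{x_n}\bigl((y-\omega)/r_\perp\bigr) \, \tau_n(d\omega).
\]
The integrand tends to $\varphi(y-\omega)$ locally uniformly in $\omega$, and it is at most $K\varphi(y-\omega)$. The bound is clear for $|r| \le 1/2$. For $|r| > 1/2$ and large $n$, use that $b^{-1}\varphi(z/b) \le \varphi(z)$ when $|z| \ge 1 \ge b$. The growth bound on $\tau_n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:dep}]
(a) With $s = \sigma\rp$ and $\eps > 0$,
\[
  \int_1^\infty e^{\eps x} p(x,0) \, dx = (2\pi)^{-1/2} \E\bigl[\sigma^{-1} e^{\eps^2 s^2/2} \, \Phi(\eps s - 1/s)\bigr],
\]
which is infinite by \eqref{E:heavy}. So $h_* = 0$. By Step~1 in the proof of Lemma~\ref{L:types}, $\theta$ has lower endpoint zero and some profile sequence tends to $1$. If two such models have the same copula, Lemma~\ref{L:transfer}(b) makes both $S$ and $T$ convex on $[0,\infty)$. So $T$ is linear, and \eqref{E:laplace} applies.

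(b) The \textit{t}-copula is the copula of the density proportional to $(1 - \rho^2 + x^2 + y^2 - 2\rho xy)^{-b}$, where $b = \nu/2 + 1$. Substitute $x = \sinh x'$ and $y = \sinh y'$. Put $A = \cosh(x'+y') + \rho$ and $B = \cosh(x'-y') - \rho$. Then
\[
  1 - \rho^2 + x^2 + y^2 - 2\rho xy = AB, \qquad 2 \cosh x' \cosh y' = A + B.
\]
So the new density is proportional to $A^{1-b} B^{-b} + A^{-b} B^{1-b}$. The zeros of $\cosh z \pm \rho$ are purely imaginary and nonzero. By Hadamard's theorem, $\cosh z \pm \rho = (1 \pm \rho) \prod_j (1 + z^2/c_j)$ with $c_j > 0$. Its negative powers are therefore c.m.\ in $z^2$. (For $\rho = 0$ this is a known normal mixture representation; see \cite{BKS82}.)

The new density is thus a positive mixture of the functions $\exp\{-\alpha(x'+y')^2 - \beta(x'-y')^2\}$, with $\alpha, \beta > 0$ by integrability. These are proportional to centered normal densities with equal variances, so the law has the form \eqref{E:model}. Its margins have an exponential moment, and hence so has $\sigma^2$.
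\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:wave}]
Let $x = F_\xi^{-1}(u)$ and $y = F_\xi^{-1}(v)$, and let $p^\xi_\rho$ be the bivariate \textit{t}-density. The conditional distribution function $\partial_u C^\xi_\rho = \Pr(Y \le y \mid X = x)$ depends on $(x,y)$ only through $\zeta = (y - \rho x)(1 + \xi x^2)^{-1/2}$. Since $\partial_x \zeta / \partial_y \zeta = -(\rho + \xi xy)/(1 + \xi x^2)$,
\[
  \partial_u^2 C^\xi_\rho(u,v) = -\frac{(\rho + \xi xy) \, p^\xi_\rho(x,y)}{(1 + \xi x^2) \, f_\xi(x)^2}.
\]
The denominator equals $f_\xi(0)^2 a_\xi(u)$. By Fubini's theorem, the left-hand side of \eqref{E:wave} is the locally integrable function
\begin{equation}\label{E:D}
  \Gamma(u,v) = -f_\xi(0)^{-2} \int (\rho + \xi xy) \, p^\xi_\rho(x,y) \, \mu(d\rho).
\end{equation}
Both $\Gamma$ and $C$ are symmetric in $(u,v)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:clt}]
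Write $C = C^\xi_\mu$. By Theorem~\ref{T:ident}, it is not the independence copula. The function $\Gamma$ in \eqref{E:D} is real analytic on each of the four open triangles cut out by the diagonals. If it vanished almost everywhere near $(1/2,1/2)$, it would vanish on all four. Then $C$ would be linear in $u$, giving $C(u,v) = uv$. So $\chi\Gamma$ is not almost everywhere zero.

The function $a_\eta(u)$ is smooth in $(\eta,u) \in [0,\infty) \times (0,1)$. Both it and its $\eta$-derivative are real analytic in $u$, and
\[
  \partial_u^2 \log a_\eta(1/2) = -2/f_\eta(0)^2.
\]
The derivative of $\log f_\eta(0)$ is $-1/4$ at $\eta = 0$, by Stirling's series. At $\eta = 1/\nu > 0$ it is $-\frac{\nu^2}{2} \{\psi(\frac{\nu+1}{2}) - \psi(\frac\nu2) - \frac1\nu\}$, which is negative by strict concavity of the digamma function $\psi$. So $b_\eta = a_\eta/a_\xi$ is nonconstant for $\eta \ne \xi$, and so is $\dot b = \partial_\eta b_\eta|_{\eta = \xi}$. Now
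\[
  \Psi(\eta, C)(z) = \iint g_z \, \{b_\eta(u) - b_\eta(v)\} \, \Gamma \, du \, dv.
\]
By uniqueness of Laplace transforms, $\Psi(\eta,C) \ne 0$ for $\eta \ne \xi$, and $\dot\Psi = \partial_\eta \Psi(\eta,C)|_{\eta = \xi} \ne 0$.

The martingale law of large numbers, monotonicity and \eqref{E:dyn} show that the empirical distribution function of the $(U_t,V_t)$ converges to $C$ uniformly, in probability. Hence so does $C_n$. It follows that $\Psi(\cdot, C_n)$ and its derivative converge uniformly, and that $\hat\xi$ is consistent.

We can write $\Psi(\eta, C_n) = \int J_\eta \, dC_n$, where
\[
  J_\eta(u_0,v_0)(z) = \int_{u_0}^1 \int_{v_0}^1 \bigl\{ \partial_u^2 \bigl(a_\eta(u) g_z\bigr) - \partial_v^2 \bigl(a_\eta(v) g_z\bigr) \bigr\} \, dv \, du
\]
is smooth on $[0,1]^2$ with values in $L^2$. Given $\mathcal F_{t-1}$, the variable $U_t$ is uniform. So the $U_t$ are independent, and so are the $V_t$. Let $\alpha_n$ and $\beta_n$ be their empirical processes. The usual expansion for rank statistics \cite{GGR95} reads
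\begin{align*}
  \sqrt n \, \Psi(\xi_n, C_n) &= n^{-1/2} \sum_{t=1}^n J_{\xi_n}(U_t,V_t) \\
  &\quad + \int \bigl\{ \partial_u J_\xi \; \alpha_n(u) + \partial_v J_\xi \; \beta_n(v) \bigr\} \, dC + o_{\Pr}(1).
\end{align*}
It is valid here because the second-order Taylor remainder is $O_{\Pr}(n^{-1/2})$, and because asymptotic equicontinuity of $\alpha_n$ and $\beta_n$ allows the empirical measure in the integral to be replaced by $C$.

By Proposition~\ref{P:wave}, $\E[J_{\xi_n}(U_t,V_t) \mid \mathcal F_{t-1}] = \Psi(\xi_n, C^{\xi_n}_{\rho_t}) = 0$. The right-hand side is thus a normalized sum of bounded martingale differences plus $o_{\Pr}(1)$, and it is $O_{\Pr}(1)$. Since $\dot\Psi \ne 0$, we get $\hat\xi - \xi_n = O_{\Pr}(n^{-1/2})$. Linearizing $\Psi(\cdot,C_n)$ at $\xi_n$ then gives the stated expansion, with $Z_n = -\sqrt n \, \langle \dot\Psi, \Psi(\xi_n,C_n) \rangle / \|\dot\Psi\|^2$.

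Put $j = -\langle \dot\Psi, J_\xi \rangle / \|\dot\Psi\|^2$ and
\begin{equation}\label{E:var}
\begin{gathered}
  I(u_0,v_0) = j(u_0,v_0) + \int \bigl\{ (1_{\{u_0 \le u\}} - u) \, \partial_u j + (1_{\{v_0 \le v\}} - v) \, \partial_v j \bigr\} \, dC(u,v), \\
  \varsigma^2 = \int I^2 \, dC.
\end{gathered}
\end{equation}
The function $I$ is continuous. The average conditional variance of the summands of $Z_n$ is $\int I^2 \, dC^{\xi_n}_{\bar\mu_n} + o(1)$, which tends to $\varsigma^2$ in probability. The martingale central limit theorem \cite[Corollary~3.1]{HH80} gives asymptotic normality. Replacing $(\xi,C)$ by $(\hat\xi,C_n)$ changes $I$ by $o_{\Pr}(1)$ uniformly, so $\hat\varsigma$ is consistent.

Suppose $\varsigma = 0$. Since $C$ has full support, $I = 0$, and so $\partial_u \partial_v j = 0$. Then $g = \int \dot\Psi(z) \, g_z \, dz$ is a smooth, compactly supported solution of $\partial_u^2(a_\xi(u) g) = \partial_v^2(a_\xi(v) g)$. By uniqueness for the Cauchy problem of this strictly hyperbolic equation, $g = 0$. But $\|\dot\Psi\|^2 = \iint g \, \{\dot b(u) - \dot b(v)\} \, \Gamma \, du \, dv$ is positive, a contradiction.
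\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tail}]
Constants are uniform in $\mu$ and in $\nu$ ranging over a compact subset of $(0,\infty)$. For $0 < u \le 1/4$, let $x = F_\xi^{-1}(u)$ and $w = \nu/x^2$. Then $w$ ranges over an interval $(0,w_1]$ with $c \le w_1 \le K$. The proof of Proposition~2 in \cite{MS11}, specialized to the \textit{t}-copula, gives
\[
  2\pi \, \partial_\rho C^\xi_\rho(u,u) = \rp^{-1} \, \{1 + 2\xi x^2/(1+\rho)\}^{-\nu/2}.
\]
Hence $C^\xi_\mu(u,u) = w^{\nu/2} \, \Xi_\mu(w)$, where
\[
  \Xi_\mu(w) = \frac{1}{2\pi} \int_{-1}^1 \Bigl( w + \frac{2}{1+r} \Bigr)^{-\nu/2} \frac{\mu(r,1]}{(1-r^2)^{1/2}} \, dr.
\]
In particular $u = w^{\nu/2} \, \Xi_{\delta_1}(w)$ and $\lambda(u) = \Xi_\mu(w)/\Xi_{\delta_1}(w)$.

On $[0,w_1]$, the partial derivatives of $\Xi_\mu$ in $\nu$ and $w$ are bounded, and $\Xi_{\delta_1} \ge c$. The derivative $\partial \log u / \partial \log w = |x| f_\xi(x)/(2u)$ is positive, and it extends continuously to $w = 0$ with value $\nu/2$. So at fixed $u$ we have $|\partial w/\partial\nu| \le K w (1 + |\log w|) \le K$. It follows that
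\begin{equation}\label{E:lip}
  |\partial \lambda(u)/\partial\nu| \le K, \qquad 0 < u \le 1/4.
\end{equation}

Next suppose that $|C^\xi_\mu(u,u) - C^\xi_{\mu'}(u,u)| \le \delta \le 1/4$ for all $u \le 1/4$. Then $\Delta = \Xi_\mu - \Xi_{\mu'}$ satisfies $|\Delta(w)| \le \delta w^{-\nu/2}$ on $(0,w_1]$. It is also holomorphic and bounded by $K$ on the disc $|w| \le 1/2$. Its Taylor polynomial $P$ of degree $d = \lceil \log_2(1/\delta) \rceil$ therefore satisfies $|\Delta - P| \le K\delta$ on $[0,b]$, where $b = \min(w_1, 1/4)$. Markov's inequality for polynomials states that $\max |P'| \le (2d^2/b) \max |P|$ on $[0,b]$. So
\[
  \max_{[0,b]} |P| \le 2 \max_{[b/(4d^2), \, b]} |P| \le K \delta d^\nu.
\]
On $[b,w_1]$ we have $|\Delta| \le K\delta$ directly. We conclude that
\begin{equation}\label{E:stab}
  \sup_{0 < u \le 1/4} u^{-1} \bigl|C^\xi_\mu(u,u) - C^\xi_{\mu'}(u,u)\bigr| \le K \delta \, \{\log(1/\delta)\}^\nu.
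\end{equation}

Finally put $W_n(u) = n^{-1/2} \sum_t \{1_{\{U_t \le u, V_t \le u\}} - C^\xi_{\rho_t}(u,u)\}$. Diagonal sections of copulas are $2$-Lipschitz. So Rosenthal's inequality for martingales \cite[Theorem~2.12]{HH80} gives
\[
  \E|W_n(u+h) - W_n(u)|^4 \le K(h^2 + h/n) \le 2Kh^2, \qquad h \ge 1/n.
\]
The largest dyadic increment at level $i \le \log_2 n$ thus has $L^4$-norm at most $K 2^{-i/4}$. Summing over levels, and using monotonicity between the points of the finest grid, gives $\sup |W_n| = O_{\Pr}(1)$. Passing to ranks changes the empirical diagonal by at most $n^{-1/2} \sup(|\alpha_n| + |\beta_n|) + 2/n$. Hence
\[
  \sup_u \bigl|C_n(u,u) - C^\xi_{\bar\mu_n}(u,u)\bigr| = O_{\Pr}(n^{-1/2}).
\]
By Theorem~\ref{T:clt}, \eqref{E:lip} and the definition of $\hat\mu$, the diagonals of $C^{\hat\xi}_{\hat\mu}$ and $C^{\hat\xi}_{\bar\mu_n}$ differ by $O_{\Pr}(n^{-1/2})$ on $(0,1/4]$. Apply \eqref{E:stab} at $\hat\xi$, and then \eqref{E:lip} once more. Since $(\log n)^{1/\hat\xi - \nu} \to 1$ in probability, the result follows.
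\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:cont}]
Pass to a subsequence along which $G_n \to G'$ on $[0,\infty]$ and $\mu^{(n)} \to \mu'$ on $[-1,1]$. By the normalization, $G'$ puts mass at most $1/2$ on each of $0$ and $\infty$.

Suppose one of these masses is positive. Then there is $b \in (0,1)$ such that, for small $\eps > 0$, the ratio of the $(b+\eps)$-quantile of $|X|$ to its $(b-\eps)$-quantile tends to infinity. But $X/Y$ is a ratio of two standard normal variables, so its laws are tight. The limit copula then gives no mass to the set $\{|2u-1| > b+\eps, \; |2v-1| < b-\eps\}$. This is impossible, since $C_{G,\mu}$ has a positive density.

So $G'$ is a normalized law on $(0,\infty)$. The vectors $(X,Y)$ converge in law, and $C_{G',\mu'} = C_{G,\mu}$. Absolute continuity of this copula excludes atoms of $\mu'$ at $\pm1$. Theorem~\ref{T:ident} now gives $(G',\mu') = (G,\mu)$.
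\end{proof}

\end{appendix}

\end{document}
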